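\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\meas}{\mathcal{M}}

\title{Aggregation in peaks for a coagulation-fragmentation equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonacini, Niethammer and Vel\'azquez studied a coagulation-fragmentation equation in which only particles of comparable size merge and particles split into equal halves. They proved that data which are concentrated near the sizes $2^n$ and close to equilibrium give rise to solutions converging to a stationary sum of Dirac masses. We give a short, self-contained proof of their theorem, based on a second conservation law and on a decreasing variance. The proof shows that closeness to equilibrium is not needed, and it gives the position of the limiting peaks explicitly.
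\end{abstract}


\section{Introduction}\label{sect:intro}

This paper gives an elementary proof that the stationary solutions with peaks found in \cite{BNV1} attract concentrated initial data. The equation under study is
\begin{equation}\label{eq:cf}
\partial_t f(\xi,t)=\mathscr C[f](\xi,t)+\mathscr F[f](\xi,t),
\end{equation}
with
\begin{align*}
\mathscr C[f](\xi)&:=\frac12\int_0^\xi K(\xi-\eta,\eta)f(\xi-\eta)f(\eta)\de\eta-\int_0^\infty K(\xi,\eta)f(\xi)f(\eta)\de\eta,\\
\mathscr F[f](\xi)&:=\int_0^\infty\Gamma(\xi+\eta,\eta)f(\xi+\eta)\de\eta-\frac12\int_0^\xi\Gamma(\xi,\eta)f(\xi)\de\eta .
\end{align*}
Here $K$ vanishes away from the diagonal, and $\Gamma$ describes splitting into two equal parts.

For every mass $M>0$ and every shift $\rho$, Bonacini, Niethammer and Vel\'azquez \cite{BNV1} constructed a stationary solution carried by the points $2^{n+\rho}$, $n\in\Z$. Solutions with different shifts modulo $1$ are mutually singular. As they point out, this rules out the entropy arguments available for other kernels with detailed balance \cite{LM03,Can07}. The main theorem of \cite{BNV2} concerns data supported in narrow intervals around the points $2^n$, for which the number of particles $m_n$ in each interval is a small relative perturbation of an equilibrium value. It asserts that some solution with such a datum converges to one of the stationary solutions. The proof in \cite{BNV2}, the only one we know of, follows the weight, the centre and the variance of every peak. It combines a regularity theory for a linearized system with time-dependent coefficients, a fixed point argument which adjusts the decay of the tail, and a continuation argument.

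Our proof needs none of these tools. Write a size near $2^n$ as $\xi=2^nu$. In the variables $(n,u)$ the two reactions are exactly
\begin{equation}\label{reactions}
(n,u)+(n,v)\longrightarrow\Bigl(n+1,\frac{u+v}{2}\Bigr),
\qquad
(n,u)\longrightarrow(n-1,u)+(n-1,u).
\end{equation}
Give the weight $2^n$ to a particle of the $n$-th peak. Both reactions preserve the total weight $W=\sum_n2^nm_n$, as well as the mass $M$. Hence the weighted mean of $u$ is the constant $M/W$. The weighted variance of $u$ is unchanged by fragmentation and is decreased by coagulation. We show that it tends to zero, so that the limiting shift is given by
\[
2^\rho=M/W .
\]
A maximum principle then identifies the limit of each $m_n$.

The resulting Theorem~\ref{thm:main} contains the theorem of \cite{BNV2}, which we restate as Corollary~\ref{cor:BNV}. It replaces closeness to equilibrium by a moment condition, and the permitted width of the peaks does not depend on $M$. The method of \cite{BNV2} also produces exponential decay estimates for the centres and variances. These are not part of the statement of that theorem, and we do not obtain a rate here.

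Several ingredients have antecedents. The invariance of the intervals around the peaks, and the use of variances to measure aggregation, come from \cite{BNV2}, where the variances are taken peak by peak in the variable $\log_2\xi$. The quantities $\int\xi h(\log_2\xi)f\de\xi$ with $h$ of period $1$ are known to be preserved by splitting into halves \cite{BDG} and by exactly diagonal coagulation \cite{LNV}; our weight and variance are of this form. The decay of the variance under averaging is familiar from kinetic midpoint models, see \cite{DFR}. Tail sums and their maximum principle are a known tool for the Becker--D\"oring equations \cite{BC,LM02,CEL}, and are used for the diagonal kernel in \cite{LNV}. We apply the maximum principle to upper limits, in the spirit of the half-relaxed limits of \cite{BP}. No result of these papers is needed in the proof.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sect:setting} contains the hypotheses, the stationary solutions and the statements. In Section~\ref{sect:strategy} we rewrite the equation in the variables $(n,u)$ and derive the conservation laws. Section~\ref{sect:proof} constructs the solution and proves its convergence.


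\section{Setting and main result}\label{sect:setting}

\subsection{Assumptions on the kernels}
We write $a\asymp b$ if $a/b$ lies between two positive constants. The kernels are
\[
K(\xi,\eta)=\frac1{\xi+\eta}\,k\Bigl(\frac{\xi+\eta}2\Bigr)Q\Bigl(\frac{\eta-\xi}{\xi+\eta}\Bigr),
\qquad
\Gamma(\xi,\eta)=\gamma(\xi)\delta(\xi-2\eta).
\]
The function $Q$ is continuous, even and nonnegative, with $Q(0)=1$ and $\supp Q\subset(-\frac13,\frac13)$. The functions $k,\gamma$ are continuous on $(0,\infty)$, and
\begin{equation}\label{growth}
k(\xi)\asymp1+\xi^{\alpha+1},\qquad\gamma(\xi)\asymp1+\xi^\beta,\qquad0<\alpha<1<\beta<2 .
\end{equation}
These conditions follow from those of \cite[Section~2.1]{BNV2}, which in addition prescribe asymptotic expansions and bounds on two derivatives.

The value $K(2^y,2^z)$ is a positive multiple of $Q\bigl(\frac{2^s-1}{2^s+1}\bigr)$, where $s=z-y$. This continuous function of $s$ equals $1$ at $s=0$ and has compact support in $(-1,1)$. We can therefore fix $\delta_0\in(0,\frac14)$, depending only on $Q$, such that
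\begin{equation}\label{delta0}
K(2^y,2^z)>0\quad\text{if }|y-z|\le2\delta_0,
\qquad
K(2^y,2^z)=0\quad\text{if }|y-z|\ge1-2\delta_0 .
\end{equation}
We set $I_n:=[n-\delta_0,n+\delta_0]$.

\subsection{Logarithmic variables and weak formulation}
As in \cite{BNV2}, the results are stated for $g(x,t):=\xi f(\xi,t)$, $\xi=2^x$, regarded as an element of the cone $\meas_+(\R)$ of nonnegative Radon measures. We call $\int2^x\de g$ the mass of $g$. A \emph{test function} is a function $\vphi\in C(\R)$ with $|\vphi(x)|\le C(1+2^x)$ for some $C$.

\begin{definition}[Weak solution]\label{def:weak}
A weak solution with initial datum $g_0$ is a map $g:[0,\infty)\to\meas_+(\R)$, continuous for the total variation norm with weight $1+2^{(\beta+1)x}$, such that $g(0)=g_0$ and, for all test functions $\vphi$ and all $t\geq0$,
\begin{equation}\label{weak}
\begin{split}
\ddt\int\vphi\de g
&=\frac{\ln2}2\iint K(2^y,2^z)\bigl[\vphi\bigl(\log_2(2^y+2^z)\bigr)-\vphi(y)-\vphi(z)\bigr]\de g(y)\de g(z)\\
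&\qquad+\frac14\int\gamma(2^y)\bigl[2\vphi(y-1)-\vphi(y)\bigr]\de g(y).
\end{split}
\end{equation}
\end{definition}

In \cite{BNV2} the identity \eqref{weak} is required only for test functions with a limit at $-\infty$, so our solutions are weak solutions in the sense of that paper.

\subsection{Stationary solutions}\label{subsect:stat}
The following coefficients were introduced in \cite{BNV1,BNV2}; we verify the few properties that we need. For $A>0$ and a bounded sequence $p=\{p_n\}_{n\in\Z}$, let
\[
\zeta_n:=\frac{\ln2}{2^{n+p_n}}\,\frac{k(2^{n+p_n})}{\gamma(2^{n+1+p_{n+1}})},
\qquad
S_n:=\sum_{j\ge n}2^{n-j-1}\ln\frac{2\zeta_{j+1}}{\zeta_j},
\qquad
\bar m_n(A,p):=\frac2{\zeta_n}\,e^{-A2^n-S_n}.
\]
By \eqref{growth}, $\zeta_n\asymp2^{-n}$ for $n\le0$ and $\zeta_n\asymp2^{(\alpha-\beta)n}$ for $n\ge0$. Thus $S_n$ is bounded and, uniformly in $A$,
\begin{equation}\label{mbar}
\bar m_n(A,p)\asymp2^ne^{-A2^n}\quad(n\le0),
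\qquad
\bar m_n(A,p)\asymp2^{(\beta-\alpha)n}e^{-A2^n}\quad(n\ge0).
\end{equation}
The identity $2S_n=S_{n+1}+\ln(2\zeta_{n+1}/\zeta_n)$ gives
\begin{equation}\label{recurrence}
\bar m_{n+1}=\zeta_n\bar m_n^2 .
\end{equation}

When all $p_n$ equal the same $\rho\in\R$, we write $a_n(A,\rho)$ for $\bar m_n(A,p)$ and set
\[
g_p(x;A,\rho):=\sum_{n\in\Z}a_n(A,\rho)\,\delta(x-n-\rho).
\]
For this measure \eqref{recurrence} says that the two terms in \eqref{weak} cancel, so it is a stationary solution. By \eqref{mbar}, its mass decreases continuously and strictly from $\infty$ to $0$ as $A$ runs through $(0,\infty)$. Let $A_{M,\rho}$ be the value for which the mass is $M$.

The ratio $r_n$ of two positive solutions of \eqref{recurrence} satisfies $r_{n+1}=r_n^2$, so the two solutions are equal or strictly ordered. Hence only one of them has mass $M$. Since $\zeta_n$ is here a function of $n+\rho$, it follows that $g_p(\cdot\,;A_{M,\rho},\rho)$ depends on $\rho$ only modulo $1$.

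\subsection{Main result}
For an initial datum $g_0$ we write $m_n^0:=g_0(I_n)$.

\begin{theorem}[Convergence to peaks]\label{thm:main}
Let $\delta_0$ be as in \eqref{delta0}, and let $g_0\in\meas_+(\R)$, $g_0\neq0$, satisfy
\begin{equation}\label{data}
\supp g_0\subset\bigcup_{n\in\Z}I_n,
\qquad
\sum_{n\le0}\Bigl(\frac23\Bigr)^nm_n^0+\sum_{n>0}8^nm_n^0<\infty .
\end{equation}
Define
\[
M:=\int2^x\de g_0,\qquad W:=\sum_{n\in\Z}2^nm_n^0,\qquad\rho:=\log_2\frac MW\in[-\delta_0,\delta_0].
\]
Then there is a weak solution $g$ with initial datum $g_0$ such that, for every test function $\vphi$,
\[
\lim_{t\to\infty}\int\vphi\de g(t)=\int\vphi\de g_p(\cdot\,;A_{M,\rho},\rho).
\]
\end{theorem}

\begin{corollary}[{\cite[Theorem~2.6]{BNV2}}]\label{cor:BNV}
Let $g_0\in\meas_+(\R)$ have mass $M>0$ and support in $\bigcup_n(n-\delta_0,n+\delta_0)$, and put $p_n^0:=\frac1{m_n^0}\int_{I_n}(x-n)\de g_0$. Suppose that
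\[
m_n^0=\bar m_n(A^0,p^0)(1+2^ny_n^0),\qquad n\in\Z,
\]
where $A^0>0$, $|A^0-A_{M,0}|\le\delta_0$ and $\sup_{n\le0}2^n|y_n^0|+\sup_{n>0}2^n|y_n^0|\le\delta_0$. Then, for some $\rho\in[0,1)$, a weak solution with initial datum $g_0$ converges to $g_p(\cdot\,;A_{M,\rho},\rho)$ in the sense of measures as $t\to\infty$.
\end{corollary}

\begin{proof}
We have $|p_n^0|\le\delta_0$ and $m_n^0\le2\bar m_n(A^0,p^0)$, so \eqref{data} follows from \eqref{mbar}. Apply Theorem~\ref{thm:main}, and replace $\rho$ by $\rho+1$ if it is negative.
\end{proof}


\section{Strategy of the proof and auxiliary results}\label{sect:strategy}

From now on $g_0$, $M$, $W$ and $\rho$ are as in Theorem~\ref{thm:main}. In this section we turn the reactions \eqref{reactions} into a system of equations and obtain its conservation laws. The proof of the theorem then has three parts. First, a moment estimate yields a solution whose tails are small uniformly in time. Second, the dissipation of the variance makes each peak concentrate, and fragmentation forces all the peaks to concentrate at the same value of $u$. Third, the maximum principle gives the convergence of the weights of the peaks.

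\subsection{The equations for the peaks}
Let $U:=[2^{-\delta_0},2^{\delta_0}]$, an interval of length less than $1$. Let $\meas(U)$ be the Banach space of finite signed measures on $U$ with the total variation norm. We identify a measure $g\ge0$ on $\bigcup_nI_n$ with a sequence of measures $\mu_n\ge0$ on $U$ through
\begin{equation}\label{identify}
\int\vphi\de g=\sum_{n\in\Z}2^{-n}\int\vphi(n+\log_2u)\de\mu_n(u).
\end{equation}
The weight of the $n$-th peak is $w_n:=\mu_n(U)=2^ng(I_n)$. For $u,v\in U$ set
\[
K_n(u,v):=2^{-n}(\ln2)\,K(2^nu,2^nv),\qquad\gamma_n(u):=\tfrac14\gamma(2^nu).
\]
These functions are continuous, $K_n$ is symmetric, and by \eqref{growth} and \eqref{delta0}
\begin{equation}\label{rates}
K_n(u,v)\asymp4^{-n}+2^{(\alpha-1)n},\qquad\gamma_n(u)\asymp1+2^{\beta n},
\end{equation}
uniformly in $n,u,v$. We shall solve the system
\begin{equation}\label{system}
\dot\mu_n=P_{n-1}+\gamma_{n+1}\mu_{n+1}-\Bigl(\gamma_n+\int K_n(\cdot,v)\de\mu_n(v)\Bigr)\mu_n,\qquad n\in\Z,
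\end{equation}
where $P_n$ is the image of the measure $K_n\,\mu_n\otimes\mu_n$ under the map $(u,v)\mapsto\frac{u+v}2$. The initial values $\mu_n(0)$ are those associated with $g_0$ by \eqref{identify}. With
\[
\omega_n:=3^{-n}\quad(n\le0),\qquad\omega_n:=4^n\quad(n\ge0),
\]
the moment condition in \eqref{data} reads $\sum_n\omega_nw_n(0)<\infty$. We call a solution of \eqref{system} with these initial values \emph{admissible} if $\mu_n\in C^1([0,\infty);\meas(U))$, $\mu_n\ge0$, and for some constant $C$
\begin{equation}\label{tails}
w_n(t)\le C/\omega_n\qquad\text{for all }n\in\Z,\ t\ge0 .
\end{equation}

\begin{lemma}\label{lem:weak}
Let $\mu$ be admissible, and let $\psi_n\in C(U)$ satisfy $|\psi_n|\le C(1+2^{-n})$. Then
\begin{equation}\label{identity}
\begin{split}
\ddt\sum_n\int\psi_n\de\mu_n
&=\sum_n\iint K_n(u,v)\Bigl[\psi_{n+1}\Bigl(\frac{u+v}2\Bigr)-\frac{\psi_n(u)+\psi_n(v)}2\Bigr]\de\mu_n(u)\de\mu_n(v)\\
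&\qquad+\sum_n\int\gamma_n(u)\bigl[\psi_{n-1}(u)-\psi_n(u)\bigr]\de\mu_n(u).
\end{split}
\end{equation}
Moreover, \eqref{identify} defines a weak solution $g$ with initial datum $g_0$.
\end{lemma}

\begin{proof}
To obtain \eqref{identity}, integrate $\psi_n$ against \eqref{system}, sum over $n$, shift the index in the two gain terms, and use the symmetry of $K_n$. This is legitimate because, by \eqref{tails}, all the series involved are dominated uniformly in time by a multiple of
\[
\sum_n(1+2^{-n})\Bigl(\frac{\max K_n}{\omega_n^2}+\frac{\max\gamma_n}{\omega_n}\Bigr).
\]
By \eqref{rates}, the terms of this series are $O((8/9)^{|n|})$ as $n\to-\infty$ and $O(2^{(\beta-2)n})$ as $n\to\infty$.

Given a test function $\vphi$, we may take $\psi_n(u)=2^{-n}\vphi(n+\log_2u)$. With $2^y=2^nu$ and $2^z=2^nv$, the two square brackets in \eqref{identity} are then $2^{-n-1}$ and $2^{-n}$ times the corresponding brackets in \eqref{weak}. The measure $\mu_n$ corresponds to $2^ng|_{I_n}$, and $K(2^y,2^z)=0$ on $I_n\times I_m$ for $n\ne m$ by \eqref{delta0}. Hence \eqref{identity} becomes \eqref{weak}. Finally, $g$ is continuous in the weighted norm because each $\mu_n$ is continuous and $\sum_n(2^{-n}+2^{\beta n})/\omega_n<\infty$.
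\end{proof}

\subsection{Conservation laws and the variance}
Let $\mu$ be admissible. The choices $\psi_n(u)=1$ and $\psi_n(u)=u$ in \eqref{identity} give, for all $t\ge0$,
\begin{equation}\label{conservation}
\sum_nw_n=W,\qquad\sum_n\int u\de\mu_n=M .
\end{equation}
The mean of the measure $\sum_n\mu_n$ is therefore always equal to $\bar u:=M/W=2^\rho\in U$. Define
\[
V(t):=\sum_n\int(u-\bar u)^2\de\mu_n .
\]
The choice $\psi_n(u)=(u-\bar u)^2$ gives
\begin{equation}\label{dissipation}
\dot V=-\frac14\sum_n\iint K_n(u,v)(u-v)^2\de\mu_n(u)\de\mu_n(v).
\end{equation}


\section{Proof of the main result}\label{sect:proof}

\subsection{Truncation and uniform bound on the tails}
The solution is constructed by the usual truncation and compactness scheme, as in \cite{BCP,BNV1}. The point to check is that the moment bound does not depend on time.

\begin{proposition}\label{prop:existence}
The system \eqref{system} has an admissible solution.
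\end{proposition}

\begin{proof}
\textit{Step 1: the truncated system.}
Fix $N\ge1$. Keep the equations \eqref{system} with $|n|\le N$, put $\mu_n\equiv0$ for $|n|>N$, and replace $K_N$ and $\gamma_{-N}$ by zero. This is an ordinary differential equation $\dot\mu=F(\mu)$ in $\meas(U)^{2N+1}$, and $F$ is Lipschitz on bounded sets. If $\lambda$ is large, then $F(\mu)+\lambda\mu\ge0$ for all $\mu\ge0$ in a given ball. Picard iteration for
\[
\mu(t)=e^{-\lambda t}\mu(0)+\int_0^te^{-\lambda(t-s)}\bigl(F(\mu(s))+\lambda\mu(s)\bigr)\de s
\]
thus gives a nonnegative local solution. It satisfies \eqref{identity}, with the modified kernels, for arbitrary $\psi_n\in C(U)$, since the sums are finite. In particular its norm $\sum_nw_n$ is constant and at most $W$, so the solution is global.

\smallskip\noindent\textit{Step 2: the moment bound.}
Let $\Phi:=\sum_n\omega_nw_n$. Taking $\psi_n=\omega_n$ in \eqref{identity}, we get $\dot\Phi+\Phi=\sum_{|n|\le N}R_n$, where
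\[
R_n:=(\omega_{n+1}-\omega_n)\iint K_n\de\mu_n\de\mu_n+(\omega_{n-1}-\omega_n)\int\gamma_n\de\mu_n+\omega_nw_n .
\]
The first term is nonpositive for $n<0$, and the second is nonpositive for $n>0$. By \eqref{rates} and $w_n\le W$, there are $c,C>0$, independent of $N$ and $t$, such that
\begin{align*}
R_n&\le3^{-n}\bigl(Cw_n-c\,4^{-n}w_n^2\bigr)\le\frac{C^2}{4c}\Bigl(\frac34\Bigr)^{|n|}&&\text{for }-N\le n<0,\\
R_n&\le4^nw_n\bigl(1+CW-c\,2^{\beta n}\bigr)&&\text{for }0<n\le N.
\end{align*}
The cases $n=\pm N$ are included, because the truncation only removes nonnegative terms from $R_{\pm N}$. The second bound gives $R_n\le0$ for $n>n_0$, with $n_0$ independent of $N$. The remaining terms $R_0,\dots,R_{n_0}$ are bounded because $w_n\le W$. Hence $\dot\Phi+\Phi\le C_*$ with $C_*$ independent of $N$ and $t$, and $\Phi(t)\le\max\{\Phi(0),C_*\}$. By \eqref{data}, the bound \eqref{tails} holds uniformly in $N$.

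\smallskip\noindent\textit{Step 3: the limit $N\to\infty$.}
Denote the truncated solution by $\mu^N$. For fixed $n$, the maps $t\mapsto\mu_n^N(t)$ are Lipschitz in total variation, uniformly in $N$. They take values in the set of nonnegative measures on $U$ of norm at most $W$. This set is compact for the bounded Lipschitz distance, which metrizes weak convergence on it. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence $\mu_n^N(t)\to\mu_n(t)$ weakly for all $n$ and $t$. The products $\mu_n^N\otimes\mu_n^N$ then converge weakly as well, so we can pass to the limit in the time-integrated form of \eqref{system}, tested against $C(U)$. The limit inherits \eqref{tails} and the Lipschitz bounds. The right-hand side of \eqref{system} is therefore continuous in total variation, and $\mu_n\in C^1([0,\infty);\meas(U))$.
\end{proof}

In the rest of the paper $\mu$ is any admissible solution.

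\subsection{Decay of the variance}

\begin{proposition}\label{prop:variance}
$V(t)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
For $n,m\in\Z$ let
\[
D_{n,m}(t):=\iint(u-v)^2\de\mu_n(u)\de\mu_m(v),\qquad\text{so that}\quad0\le D_{n,m}=D_{m,n}\le w_nw_m .
\]
We claim that every $D_{n,m}$ is integrable on $(0,\infty)$. For $m=n$ this follows from \eqref{dissipation}, which gives $\int_0^\infty D_{n,n}\de t\le4V(0)/\min K_n$. Next, dropping the term $P_{m-1}\geq 0$ in \eqref{system} we obtain the inequality between measures
\[
\dot\mu_m\ge c\,\mu_{m+1}-\lambda_m\mu_m,
\qquad\text{where}\quad c:=\inf_{j,u}\gamma_j(u)>0,\quad\lambda_m:=\max\gamma_m+W\max K_m .
\]
In particular $\dot\mu_n\ge-\lambda_n\mu_n$. The product rule yields
\[
\dot D_{n,m}\ge c\,D_{n,m+1}-(\lambda_n+\lambda_m)D_{n,m},
\]
and so, for every $T>0$,
\[
c\int_0^TD_{n,m+1}\de t\le W^2+(\lambda_n+\lambda_m)\int_0^TD_{n,m}\de t .
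\]
The claim follows for $m\ge n$ by induction, and for $m<n$ by symmetry.

By \eqref{system}, each $D_{n,m}$ has a bounded derivative. Being integrable, it tends to zero as $t\to\infty$. Writing $u-v=(u-\bar u)-(v-\bar u)$ and using \eqref{conservation}, we find
\[
2WV=\sum_{n,m}D_{n,m}.
\]
Since $D_{n,m}\le C^2/(\omega_n\omega_m)$ by \eqref{tails}, the sum tends to zero by dominated convergence.
\end{proof}

If $h\in C(U)$ and $\e>0$, then $|h(u)-h(\bar u)|\le\e+C_\e(u-\bar u)^2$ on $U$, and a similar bound holds for continuous functions of two variables. Proposition~\ref{prop:variance} therefore gives, for fixed $n$ and $t\to\infty$,
\begin{equation}\label{freeze}
\int h\de\mu_n=h(\bar u)w_n+o(1),
\qquad
\iint K_n\de\mu_n\de\mu_n=K_n(\bar u,\bar u)w_n^2+o(1).
\end{equation}

\subsection{Convergence of the weights}
Set $\bar w_n:=2^na_n(A_{M,\rho},\rho)$, $\bar K_n:=K_n(\bar u,\bar u)$ and $\bar\gamma_n:=\gamma_n(\bar u)$. Then $\bar K_n/\bar\gamma_{n+1}=2^{1-n}\zeta_n$, with $\zeta_n$ taken at $p\equiv\rho$. The recurrence \eqref{recurrence} and the definition of $A_{M,\rho}$ thus read
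\begin{equation}\label{equilibrium}
\bar K_{n-1}\bar w_{n-1}^2=\bar\gamma_n\bar w_n,\qquad\sum_n\bar w_n=2^{-\rho}M=W .
\end{equation}

\begin{proposition}\label{prop:weights}
For every $n\in\Z$, $w_n(t)\to\bar w_n$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Since $w$ and $\bar w$ have the same sum, we can define
\[
Z_n(t):=\sum_{j\ge n}\bigl(w_j(t)-\bar w_j\bigr)=-\sum_{j<n}\bigl(w_j(t)-\bar w_j\bigr),
\qquad
L_n:=\limsup_{t\to\infty}|Z_n(t)|\le W .
\]
The two expressions for $Z_n$, together with \eqref{tails}, show that $L_n\to0$ as $n\to\pm\infty$. As $w_n-\bar w_n=Z_n-Z_{n+1}$, it suffices to prove that $L:=\sup_nL_n$ is zero.

Apply \eqref{identity} with $\psi_j=1$ for $j\ge n$ and $\psi_j=0$ for $j<n$. By \eqref{freeze} and \eqref{equilibrium},
\begin{align*}
\dot Z_n&=\iint K_{n-1}\de\mu_{n-1}\de\mu_{n-1}-\int\gamma_n\de\mu_n\\
&=\bar K_{n-1}\bigl(w_{n-1}^2-\bar w_{n-1}^2\bigr)-\bar\gamma_n(w_n-\bar w_n)+o(1)\\
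&=\sigma_n(t)(Z_{n-1}-Z_n)+\bar\gamma_n(Z_{n+1}-Z_n)+o(1).
\end{align*}
Here $\sigma_n:=\bar K_{n-1}(w_{n-1}+\bar w_{n-1})$ lies between $0$ and the constant $s_n:=2W\bar K_{n-1}$. We rewrite the equation with nonnegative coefficients on the right:
\[
\dot Z_n+(s_n+\bar\gamma_n)Z_n=\sigma_nZ_{n-1}+(s_n-\sigma_n)Z_n+\bar\gamma_nZ_{n+1}+o(1).
\]
The upper limit of the modulus of the right-hand side is at most $s_nL+\bar\gamma_nL_{n+1}$. By variation of constants,
\[
(s_n+\bar\gamma_n)L_n\le s_nL+\bar\gamma_nL_{n+1}.
\]
Since $\bar\gamma_n>0$, the equality $L_n=L$ implies $L_{n+1}=L$. If $L$ were positive, it would be attained at some index, and hence at all larger indices. This contradicts $L_n\to0$, so $L=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be given by Proposition~\ref{prop:existence}, and let $g$ be the associated weak solution from Lemma~\ref{lem:weak}. For a test function $\vphi$ put $\psi_n(u):=2^{-n}\vphi(n+\log_2u)$. By \eqref{freeze} and Proposition~\ref{prop:weights}, for each $n$
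\[
\lim_{t\to\infty}\int\psi_n\de\mu_n(t)=\psi_n(\bar u)\bar w_n=\vphi(n+\rho)\,a_n(A_{M,\rho},\rho).
\]
By \eqref{tails}, these integrals are bounded in modulus by the summable sequence $C(1+2^{-n})/\omega_n$. Summing over $n$ and using \eqref{identify}, we obtain
\[
\lim_{t\to\infty}\int\vphi\de g(t)=\sum_n\vphi(n+\rho)\,a_n(A_{M,\rho},\rho)=\int\vphi\de g_p(\cdot\,;A_{M,\rho},\rho).\qedhere
\]
\end{proof}


\end{document}
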